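\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Neuwirth conjecture for knots with diagrams on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10}

\keywords{Neuwirth conjecture, essential surface, infinite dihedral group, Dehn filling, Farey graph, twisted torus knot, annulus twist, periodic knot}

\begin{abstract}
The Neuwirth conjecture predicts that every non-trivial knot in the 3-sphere is a non-separating curve on a closed surface which is essential in the knot exterior. We prove the corresponding statement for every homologically non-trivial knot in the thickened torus. We deduce the conjecture for every knot in the 3-sphere having a diagram on a torus which is non-zero in mod $2$ homology and satisfies an explicit distance condition in the Farey graph. No assumption is made on the crossings. For example, if the continued fraction of $p/q$ has at least $4\log_2 r+16$ terms, then the conjecture holds for every knot obtained from the $(p,q)$-torus knot by replacing $r$ of its strands with an arbitrary tangle. It also holds for all but at most six of the annulus twists of any knot along any Hopf band which it crosses an odd number of times, and for every periodic knot having even linking number with its axis. The conjecture in general remains open.
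\end{abstract}

\maketitle
\tableofcontents

\section{Conjectures}

A torus knot lies on a torus, and what is left of that torus in the knot exterior is an essential annulus. In the 1960s Neuwirth \cite{N} proposed that all knots have a position of this kind, provided that surfaces of higher genus are allowed. The splitting of the knot group which he hoped to derive from it was obtained twenty years later, by means of character varieties.

\begin{theorem}[Culler--Shalen, \cite{CS}]
The exterior $E(K)$ of a non-trivial knot $K\subset S^3$ contains a separating essential surface with non-empty boundary.
\end{theorem}

That method controls neither the number of boundary curves nor the denominator of their slope. Neuwirth's question asks for two curves of integral slope, and it is still open (see \cite{OR}, \cite{Du}, \cite{K}).

\begin{conjecture}[Neuwirth Conjecture, \cite{N}]
Every non-trivial knot $K\subset S^3$ lies on a closed surface $F$ for which $F\cap E(K)$ is connected, incompressible and boundary incompressible.
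\end{conjecture}

The cases in the literature include the following; \cite{OR} has a longer list.

\begin{itemize}
\item Torus knots and cable knots
\item Alternating, generalized alternating and adequate knots (\cite{A}, \cite{O1}, \cite{O2})
\item Knots of crosscap number two (\cite{IOT})
\item Montesinos knots, and knots of at most 11 crossings with two possible exceptions (\cite{OR})
\item Uniformly twisted knots (\cite{O3})
\end{itemize}

Most of these proofs read a surface off a diagram and use the pattern of over- and under-crossings to show that it is essential. Usually $F$ is the boundary of a neighbourhood of a non-orientable spanning surface, and Ozawa and Rubinstein conjectured that this can be arranged for every prime non-torus knot. Dunfield \cite{Du} disproved their Strong Neuwirth Conjecture with a twisted torus knot, so other sources of surfaces are needed.

We give a homological source, which ignores the crossings altogether. Theorem \ref{relative} establishes the analogue of the Neuwirth Conjecture for \emph{all} homologically non-trivial knots in a thickened torus. Theorem \ref{badslopes} shows that the resulting surface survives Dehn filling outside an explicitly bounded set of slopes. Together they give our main result, Theorem \ref{main}, and the following classes of knots in $S^3$ satisfying the conjecture.

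\begin{itemize}
\item Knots with a diagram on a torus $T$ which is non-zero in $H_1(T;\Z_2)$ and is met in at most $k$ points by a curve at Farey distance at least $\log_2k+7$ from the meridians of $T$ (Theorem \ref{main})
\item Knots obtained by inserting an arbitrary $r$-string tangle into a torus knot with a long continued fraction, among them the corresponding twisted torus knots (Corollary \ref{perturb})
\item All but at most six of the annulus twists of any knot along a Hopf band which it crosses an odd number of times (Theorem \ref{twist})
\item Periodic knots having even linking number with the axis, and knots with two periods whose axes form a Hopf link (Theorem \ref{periodic})
\end{itemize}

We do not settle the conjecture. Remark \ref{limits} says where the method stops.

\section{Known definitions and results}

\subsection{Neuwirth surfaces}

Let $K$ be a knot in the interior of a compact connected orientable 3-manifold $M$, with exterior $E(K)=M-\operatorname{int}N(K)$. Let $F\subset\operatorname{int}M$ be a closed connected orientable surface containing $K$. We call $F$ a {\em Neuwirth surface} for $K$ in $M$ if $F\cap E(K)$ is connected, incompressible and boundary incompressible. A {\em reducing disk} for $(F,K)$ is an embedded disk $D$ such that $D\cap F=\partial D$, and $\partial D$ is essential in $F$ and meets $K$ transversely in at most one point.

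\begin{lemma}\label{reducing}
Suppose that $F-K$ is connected. Then $F$ is a Neuwirth surface if and only if there is no reducing disk. If $F$ has genus at least two and there is a reducing disk, then on the same side of $F$ there is one disjoint from $K$.
\end{lemma}

\begin{proof}
Put $S=F\cap E(K)$. A simple loop in $S$ is essential in $S$ exactly when it is essential in $F$, so compressing disks for $S$ are the same as reducing disks missing $K$. A reducing disk meeting $K$ once restricts to a boundary compressing disk. Conversely, a boundary compressing disk meets one of the two annuli of $\partial N(K)-\partial S$ in an arc. If the arc spans the annulus, the disk extends to a reducing disk. Otherwise it can be pushed off $\partial N(K)$ to give a compressing disk.

If $D$ meets $K$ once, join two parallel copies of $D$ by a band along $K$. The boundary of the new disk misses $K$ and cuts a once-punctured torus off $F$. It is therefore essential when $F$ has genus at least two.
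\end{proof}

\subsection{Slopes and the Farey graph}

A {\em slope} on a torus $T$ is an isotopy class of essential simple loops, which we represent by a primitive class in $H_1(T;\Z)$. We write $\Delta(x,y)=|x\cdot y|$. The {\em Farey graph} has the slopes as vertices, with $x$ and $y$ adjacent when $\Delta(x,y)=1$. Its path metric is denoted by $d$. We recall two standard estimates.

\begin{lemma}\label{farey}
\begin{enumerate}
\item If $x\ne y$, then $d(x,y)\le 1+\log_2\Delta(x,y)$.
\item If $p/q=[a_0;a_1,\ldots,a_n]$ is a continued fraction with all $a_j\ge1$, then $d(p/q,0)$ and $d(p/q,\infty)$ are at least $(n+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Delta(x,y)\ge2$, then $y$ has neighbours $y',y''\ne x$ with $\Delta(x,y')+\Delta(x,y'')=\Delta(x,y)$. Pass to the one with the smaller intersection number and use induction.

(2) Let $c_0,\ldots,c_n$ be the convergents. For $1\le j\le n-1$, the adjacent slopes $c_{j-1},c_j$ bound an interval of positive reals with $p/q$ in its interior. Farey edges do not cross, so a path from $0$ or $\infty$ to $p/q$ visits $c_{j-1}$ or $c_j$. The odd values of $j$ give $\lfloor n/2\rfloor$ distinct interior vertices of the path.
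\end{proof}

\subsection{Dehn filling and group actions}

We write $X(m)$ for the Dehn filling of $X$ along a slope $m$ on a boundary torus. The next two theorems are needed for Theorems \ref{twist} and \ref{periodic} respectively. The main theorem depends on neither.

\begin{theorem}[{Wu, \cite[Theorem 1]{W}}]\label{wu}
Let $X$ be a compact orientable 3-manifold, $T$ a torus in $\partial X$, and $S$ a surface in $\partial X-T$ which is incompressible in $X$. Suppose that no incompressible annulus in $X$ has one boundary curve in $S$ and the other in $T$. If $S$ compresses in $X(m)$ and in $X(m')$, then $\Delta(m,m')\le1$. In particular $S$ compresses for at most three slopes.
\end{theorem}

\begin{theorem}[Equivariant loop theorem, \cite{MY}, \cite{JR}]\label{loop}
Let a finite group $\Gamma$ act smoothly on a compact orientable 3-manifold $X$, preserving a subsurface $S$ of $\partial X$. If $S$ is compressible, then it has a compressing disk $D$ such that $gD=D$ or $gD\cap D=\emptyset$ for each $g\in\Gamma$.
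\end{theorem}

\section{New definitions and results}

\subsection{Characteristic surfaces}

It is easy to put a knot on a closed surface and then to compress that surface. The difficulty is to keep it from collapsing to a boundary parallel annulus in the exterior. The following property survives compression and prevents the collapse.

\begin{definition}
Let $K$ be a knot in $M$ and $\chi:\pi_1(M)\to\{\pm1\}$ a homomorphism. A closed connected orientable surface $F$ containing $K$ is {\em characteristic} for $\chi$ if
\[
\chi(\gamma)=(-1)^{|\gamma\cap K|}
\]
for every loop $\gamma$ in $F$ transverse to $K$.
\end{definition}

\begin{lemma}\label{minimal}
If $[K]\ne0$ in $H_1(M;\Z)$, then a characteristic surface of least genus is a Neuwirth surface.
\end{lemma}

\begin{proof}
Let $F$ be such a surface. Since $[K]\ne0$, the knot does not separate $F$. Suppose that $D$ is a reducing disk. Then $\chi(\partial D)=1$, so $\partial D$ misses $K$. Compress $F$ along $D$, and let $F'$ be the component containing $K$. It has smaller genus than $F$. Any loop in $F'$ can be moved off the copies of $D$, and hence into $F$, without changing its intersections with $K$. Thus $F'$ is characteristic, a contradiction. Now apply Lemma \ref{reducing}.
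\end{proof}

Let $\Z_\chi$ denote the integers with $\pi_1(M)$ acting through $\chi$. We obtain characteristic surfaces from actions on the line by translations and reflections. Pulling back points under an equivariant map is the classical method of Stallings, and Lackenby \cite{L} has used homomorphisms onto the infinite dihedral group to produce disjoint surfaces. What we need in addition is exact control of the meridian of $K$ and of $\partial M$.

\begin{lemma}\label{existence}
Suppose that
\begin{enumerate}
\item $\chi(K)=1$,
\item each component of $\partial M$ is a torus on which $\chi$ is non-trivial, and
\item $H_1(\partial M;\Z_\chi)\to H_1(M;\Z_\chi)$ is onto.
\end{enumerate}
Then $K$ lies on a surface which is characteristic for $\chi$.
\end{lemma}

\begin{proof}
Write $E=E(K)$ and let $\mu$ be a meridian of $K$. By (1) the local system is trivial on $N(K)$. So $K$ defines a class in $H_1(M;\Z_\chi)$, up to sign, and $H^2(M,E;\Z_\chi)\cong\Z$. In the exact sequence
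\[
H^1(E;\Z_\chi)\longrightarrow H^2(M,E;\Z_\chi)\longrightarrow H^2(M;\Z_\chi)\cong H_1(M,\partial M;\Z_\chi),
\]
the first map is evaluation on $\mu$, and the second takes a generator to the class of $K$. That class vanishes by (3). Hence there is a function $u:\pi_1(E)\to\Z$ with
\[
u(gh)=u(g)+\chi(g)u(h),\qquad u(\mu)=1 .
\]
The formula $g\cdot x=\chi(g)x+u(g)$ defines an action of $\pi_1(E)$ on $\R$. It preserves the set $J=\Z+[-\frac14,\frac14]$ and its boundary $\Lambda=\frac14+\frac12\Z$.

Let $\widetilde E$ be the universal cover. An equivariant map $f:\widetilde E\to\R$ is a section of a bundle over $E$ with fibre $\R$, so we may prescribe it over $\partial E$. The group of a component of $\partial M$ is abelian and contains an element acting as a reflection. The whole group therefore fixes the centre of this reflection, which lies in $\frac12\Z$. We let $f$ take this constant value on the corresponding lift of the component. The group of $\partial N(K)$ acts by translations, and since $u(\mu)=1$ there is a longitude $\lambda$ with $u(\lambda)=0$. There we take $f$ to be linear. Extend $f$ over $\widetilde E$ so that it is transverse to $\Lambda$.

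The sets $f^{-1}(J)$ and $f^{-1}(\Lambda)$ descend to a submanifold $Y\subset E$ and its frontier $S$. The surface $S$ misses $\partial M$, and $\partial S$ consists of two copies of $\lambda$, bounding the annulus $Y\cap\partial N(K)$. Join them by an annulus in $N(K)$ with core $K$. The resulting closed surface is the frontier of the union of $Y$ and one half of $N(K)$, so it is orientable. Let $F$ be its component containing $K$.

Let $\gamma$ be a loop in $F$ crossing $K$ exactly $j$ times. Homotope it in $M$ to a loop made of paths in $S$ and $j$ spanning arcs of $Y\cap\partial N(K)$, and lift this loop to $\widetilde E$. Along the lift, $f$ stays in one component interval of $J$. It is constant on each path in $S$, and it runs from one end of the interval to the other on each spanning arc. The covering transformation taking the initial point of the lift to the final point thus preserves this interval, and it exchanges the ends exactly when $j$ is odd. So $\chi(\gamma)=(-1)^j$.
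\end{proof}

\begin{theorem}\label{relative}
A knot $K\subset M$ with $[K]\ne0$ in $H_1(M;\Z)$ has a Neuwirth surface in each of the following cases.
\begin{enumerate}
\item $M=T\times I$, where $T$ is a torus.
\item $M$ is a solid torus, $S^2\times S^1$, or a lens space of even order, and $[K]$ is divisible by $2$.
\end{enumerate}
The surface can be chosen to be characteristic for any given non-trivial $\chi$ with $\chi(K)=1$.
\end{theorem}

\begin{proof}
In case (1) such a $\chi$ exists because $H^1(T;\Z_2)$ has rank two. The hypotheses of Lemma \ref{existence} hold because each boundary torus is a deformation retract of $M$. In case (2), $\pi_1(M)$ is cyclic, and the unique non-trivial $\chi$ has $\chi(K)=1$. Up to homotopy $M$ has one 0-cell and one 1-cell, and the twisted boundary map between them is multiplication by $\pm2$. So $H_1(M;\Z_\chi)=0$. When $M$ is a solid torus, $\chi$ is non-trivial on $\partial M$. In both cases Lemmas \ref{existence} and \ref{minimal} apply.
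\end{proof}

\begin{remark}
Knotting the solid torus in (2) gives the conjecture for satellite knots of non-zero even winding number. This is the genus one case of the statement on large knots in \cite[\S3.2]{OR}.
\end{remark}

\subsection{Dehn filling}

Throughout this subsection $M=T\times I$, and $K\subset M$ is a knot with $[K]\ne0$ in $H_1(M;\Z_2)$. There is then a unique non-trivial $\chi$ with $\chi(K)=1$, and a slope $r$ has $\chi(r)=1$ exactly when $r\equiv[K]\pmod 2$. We fix a Neuwirth surface $F$ which is characteristic for $\chi$, and put $T_i=T\times\{i\}$.

\begin{lemma}\label{sides}
The surface $F$ separates $T_0$ from $T_1$.
\end{lemma}

\begin{proof}
Since $M$ embeds in $S^3$, the surface separates $M$. If the lemma fails, one side $Y$ has $\partial Y=F$. The class $\chi|_Y\in H^1(Y;\Z_2)$ is dual to a class in $H_2(Y,F;\Z_2)$ whose boundary is the dual of $\chi|_F$. As $F$ is characteristic, this boundary is $[K]$. So $K$ bounds modulo $2$ in $Y$, contrary to assumption.
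\end{proof}

Let $X_i$ be the closure of the side of $F$ containing $T_i$, so that $\partial X_i=F\cup T_i$.

\begin{definition}
A slope $m$ on $T_i$ is {\em bad} if $X_i(m)$ contains a reducing disk for $(F,K)$. A slope $r$ on $T_i$ is {\em accidental} if some annulus properly embedded in $X_i$ joins a curve of slope $r$ on $T_i$ to a curve in $F-K$.

A {\em test surface} of slope $s$ is a connected planar surface $Q$ properly embedded in $X_i$, such that $Q\cap T_i$ is a single curve of slope $s$ and the rest of $\partial Q$ is transverse to $K$. Consider proper arcs in $Q$ which miss $K$ and have at least one end on $T_i$. Such an arc is {\em trivial} if it cuts off a disk of $Q$ together with an arc of $Q\cap T_i$. Two of them are {\em parallel} if they are opposite sides of a rectangle in $Q$ whose other sides lie in $\partial Q-K$. Let $c(Q)$ be the largest number of disjoint non-trivial arcs of which no two are parallel.
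\end{definition}

The next lemma uses the intersection graph technique of Gordon--Litherland \cite{GL} and Culler--Gordon--Luecke--Shalen \cite[Chapter 2]{CGLS}. The parity rule, the Scharlemann cycle and the treatment of long parallel families come from there.

\begin{lemma}\label{graph}
Let $Q\subset X_i$ be a test surface of slope $s$, and let $m$ be a bad slope on $T_i$ with $\Delta(m,s)\ge2c(Q)$. Then there is an accidental slope $r$ on $T_i$ with $\Delta(r,m)=1$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(m,s)$. Choose a reducing disk $D\subset X_i(m)$ meeting the filling solid torus in $n$ meridian disks, and put $P=D\cap X_i$. We require that $P$ is transverse to $Q$, that $P\cap Q$ misses $K$, and that each curve of $P\cap T_i$ meets $Q$ in $\Delta$ points. Subject to this, minimize $(n,|P\cap Q|)$ lexicographically. We have $n\ge1$, since $F$ is a Neuwirth surface in $M$.

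Label the curves of $P\cap T_i$ by the integers modulo $n$, in their order on $T_i$. Along $Q\cap T_i$ the labels $1,\ldots,n$ appear in order, repeated $\Delta$ times. An {\em edge} is an arc of $P\cap Q$ with an end on $T_i$. It is a {\em loop} if both ends are on $T_i$, and a {\em boundary edge} otherwise. Orient $P$ and $Q$. The two ends of a loop have opposite signs as points of $\partial P\cap\partial Q$, while all the points on one curve of $P\cap T_i$ have the same sign. Hence the ends of a loop have different labels.

\begin{claim}\label{clean}
No circle of $P\cap Q$ bounds a disk in $Q$, and no arc of $P\cap Q$ cuts off a disk of $Q$ together with an arc of $\partial Q-K$.
\end{claim}

\begin{proof}
Given an innermost disk in $Q$, use it to replace the subdisk of $D$ with the same boundary. This does not increase $n$ and it decreases $|P\cap Q|$. So there are no such circles, and we may consider an outermost disk $\delta$ cut off by an arc. If the rest of $\partial\delta$ lies in $T_i$, then an isotopy across $\delta$ removes two adjacent meridian disks from $D$. If it lies in $F-K$, then surgery along $\delta$ divides $D$ into two disks, at least one of which has essential boundary in $F$. That one is a reducing disk with at most $n$ meridian disks and fewer intersections with $Q$. Each case contradicts minimality.
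\end{proof}

In particular all edges are non-trivial, so they fall into at most $c(Q)$ families of parallel arcs. The interior of the rectangle between two consecutive edges of a family misses $P$.

\begin{claim}\label{loops}
A family of parallel loops has at most $n/2$ members.
\end{claim}

\begin{proof}
Let $e_1,\ldots,e_l$ be the members in order. Since $Q$ is orientable, the ends of $e_j$ have labels $a+j$ and $b-j$ for some integers $a,b$. Put $t_j=a-b+2j$. We know that no $t_j$ is divisible by $n$. If $l>n/2$, then one of the $2l-1\ge n$ consecutive integers from $t_1$ to $t_l$ is divisible by $n$. So $t_j+1\equiv0\pmod n$ for some $j<l$.

Let $R\subset Q$ be the rectangle between $e_j$ and $e_{j+1}$. Both of its sides on $T_i$, oriented as parts of $\partial Q$, run from the label $a+j$ to the label $a+j+1$. Let $H$ be the part of the filling solid torus over which they run, between the two meridian disks with these labels. A neighbourhood of $D\cup H$ is a solid torus, and $\partial R$ runs over $H$ twice in the same direction. A neighbourhood of $D\cup H\cup R$ is therefore a punctured $\R P^3$. This is impossible, since $X_i(m)$ lies in a solid torus.
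\end{proof}

The edges have $n\Delta\ge2nc(Q)$ ends on $T_i$, so some family has at least $2n$ of these ends. By Claim \ref{loops} it consists of boundary edges. Let $e_1,\ldots,e_{2n}$ be consecutive members. For $1\le j\le n$ the edges $e_j$ and $e_{j+n}$ end on the same meridian disk of $D$, and each of the $n$ meridian disks arises from one value of $j$.

Choose a point $z\in\partial D$ off the edges, equal to $\partial D\cap K$ if that set is non-empty. The edges $e_j,e_{j+n}$ and their meridian disk cut $D$ into two disks. Let $D_j$ be the one not containing $z$. If $D_j$ contains the meridian disk belonging to $j'\ne j$, then it contains $D_{j'}$. So for some $j$ the disk $D_j$ contains no meridian disk, and it is a rectangle in $P$.

Let $R\subset Q$ be the rectangle from $e_j$ to $e_{j+n}$. It meets $P$ only in $e_j,\ldots,e_{j+n}$. The intermediate edges end on the other meridian disks, so they miss $D_j$. Hence $R\cup D_j$ is an embedded annulus in $X_i$. One of its boundary curves lies in $F-K$. The other lies in $T_i$ and consists of an arc of $\partial P$ and an arc of $\partial Q$ passing once through the cycle of labels. Its slope $r$ is accidental, and $\Delta(r,m)=1$.
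\end{proof}

\begin{theorem}\label{badslopes}
For each $i\in\{0,1\}$ the following hold on $T_i$.
\begin{enumerate}
\item There is at most one accidental slope $r$. If it exists, then $r\equiv[K]\pmod2$, and every bad slope $m$ has $\Delta(m,r)\le1$.
\item If there is no accidental slope, then there are at most three bad slopes.
\item Suppose that an annulus in $M$ joining curves of slope $s$ on $T_0$ and $T_1$ meets $K$ transversely in at most $k$ points, where $k\ge1$. If $r$ is accidental, then $\Delta(r,s)<18k$. If there is no accidental slope, then every bad slope $m$ has $\Delta(m,s)<18k$.
\end{enumerate}
\end{theorem}

\begin{proof}
An accidental slope $r$ is homotopic into $F-K$, so $\chi(r)=1$ and $r\equiv[K]\pmod2$. Thus the intersection number of two accidental slopes is even. Moreover $r$ is bad, since the annulus caps off to a reducing disk in $X_i(r)$. By Lemma \ref{graph},
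\begin{equation}\label{acc}
\Delta(r,s)<2c(Q)
\end{equation}
for every accidental slope $r$ and every test surface $Q$ of slope $s$.

(1) An annulus exhibiting $r$ as accidental is a test surface $Q$ of slope $r$ with $c(Q)=1$. By \eqref{acc}, any accidental slope $r'$ has $\Delta(r',r)<2$, so $r'=r$. If $m$ were bad with $\Delta(m,r)\ge2$, then Lemma \ref{graph} would give an accidental slope meeting $m$ once, and hence different from $r$.

(2) Suppose that $F$ is a torus. By Lemma \ref{sides} it projects to $T$ with degree one, so it is incompressible in $M$ and isotopic to a level torus. A curve in $F$ parallel to $K$ then gives an accidental slope. So $F$ has genus at least two. By Lemma \ref{reducing}, the surface $F\cap E(K)$ compresses in $X_i(m)$ for each bad slope $m$, and Theorem \ref{wu} applies.

(3) By \eqref{acc} and Lemma \ref{graph}, it suffices to find a test surface of slope $s$ with $c(Q)\le9k$. Among annuli as in the statement which are transverse to $F$, choose $A$ with $|A\cap F|$ least. No circle of $A\cap F$ is inessential in $F$ and disjoint from $K$. Indeed, such a circle bounds a disk in $F-K$, and an innermost subdisk could replace a disk of $A$ so as to reduce $|A\cap F|$. Since there are no reducing disks in $M$, it follows that each disk in $A$ bounded by a circle of $A\cap F$ meets $K$.

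Let $Q$ be the component of $A\cap X_i$ meeting $T_i$. One curve of $Q\cap F$ is essential in $A$. The others, say $g$ in number, bound disjoint disks in $A$, so $g\le k$. Collapse $Q\cap T_i$ to a point and double the result along its boundary. This gives a closed surface of genus $g$. Mark on it the two copies of the collapsed curve and the points of $\partial Q\cap K$, which makes $v\le k+2$ marked points.

Take a system of $c(Q)$ disjoint, non-trivial, pairwise non-parallel arcs in $Q$. Keep one copy of each arc with both ends on $T_i$, and double each of the others. We obtain disjoint essential arcs between marked points, no two of which are isotopic. Their number is at most $6g-6+3v\le9k$, the number of edges in an ideal triangulation. The only exception is $(g,v)=(0,2)$, where there is just one arc.
\end{proof}

\subsection{Diagrams on a torus}

Let $T$ be a torus in $S^3$. A {\em meridian} of $T$ is a slope which bounds a disk in the closure of a component of $S^3-T$. There are two meridians if $T$ is unknotted, and one otherwise. A knot diagram on $T$ determines a knot in a neighbourhood $T\times I$ of $T$.

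\begin{theorem}\label{main}
Let $K$ be a knot with a diagram on a torus $T\subset S^3$ which is non-zero in $H_1(T;\Z_2)$. Suppose that a curve of slope $s$ on $T$ meets the diagram transversely, away from the crossings, in at most $k$ points, where $k\ge1$. If
\[
d(s,m)\ge\log_2k+7
\]
for each meridian $m$ of $T$, then $K$ satisfies the Neuwirth Conjecture.
\end{theorem}

\begin{proof}
By Theorem \ref{relative}, $K$ has a characteristic Neuwirth surface $F$ in $T\times I$. Let $V_i$ be the closure of the component of $S^3-T\times I$ bounded by $T_i$. If $F$ is not a Neuwirth surface in $S^3$, then for some $i$ there is a reducing disk in $X_i\cup V_i$.

The torus $T_i$ is incompressible in $X_i$. If it were also incompressible in $V_i$, an innermost disk argument would give a reducing disk in $X_i$. So $V_i$ is a solid torus, and its meridian $m$ is a bad slope. Apply parts (1) and (3) of Theorem \ref{badslopes} to the annulus $s\times I$. They give a slope $r$, either the accidental slope or $m$ itself, with $\Delta(m,r)\le1$ and $\Delta(r,s)<18k$. By Lemma \ref{farey},
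\[
d(m,s)\le 2+\log_2(18k)<\log_2k+7,
\]
a contradiction.
\end{proof}

\begin{remark}
The homological hypothesis says that the diagram has no checkerboard colouring. Both hypotheses concern only the underlying curve, so the theorem applies to every choice of crossings on it. There is no bound on the number of crossings.
\end{remark}

\subsection{Perturbations of torus knots}

Let $K_{p,q}$ be the curve of slope $p/q$ on an unknotted torus $T$ with meridians $0$ and $\infty$, where $p>q\ge1$. Let $B\subset T$ be a disk meeting $K_{p,q}$ in $r\ge1$ arcs. An {\em $r$-string perturbation} of $K_{p,q}$ is any knot obtained by replacing these arcs with a tangle in $B\times I$ having the same endpoints.

\begin{corollary}\label{perturb}
If the continued fraction of $p/q$ has at least $4\log_2r+16$ terms, then every $r$-string perturbation of $K_{p,q}$ satisfies the Neuwirth Conjecture.
\end{corollary}

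\begin{proof}
A perturbation $K$ has a diagram on $T$ which agrees with $K_{p,q}$ outside $B$. Its class in $H_1(T;\Z_2)$ is that of $K_{p,q}$, which is non-zero. The punctured torus $T-\operatorname{int}B$ meets the diagram in $r$ disjoint arcs. The essential ones have at most three slopes, pairwise adjacent in the Farey graph. A loop in $T-B$ having one of these slopes, say $s$, can be chosen to meet each of the $r$ arcs at most once.

This loop meets both the diagram and $K_{p,q}$ in at most $r$ points. By Lemma \ref{farey}, $d(s,p/q)\le1+\log_2r$, while $d(p/q,m)\ge2\log_2r+8$ for $m=0,\infty$. So $d(s,m)\ge\log_2r+7$, and Theorem \ref{main} applies with $k=r$.
\end{proof}

\begin{example}
The twisted torus knot $T(p,q;r,t)$ is obtained by giving $r$ adjacent strands of $K_{p,q}$ a total of $t$ full twists. Under the hypothesis of Corollary \ref{perturb} it satisfies the conjecture for every $t$.

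The hypothesis holds generically. By a theorem of Dixon \cite{Di}, for all but $o(N^2)$ of the pairs $q<p\le N$ the continued fraction of $p/q$ has
\[
\Bigl(\frac{12\ln2}{\pi^2}+o(1)\Bigr)\ln p=(0.584\ldots+o(1))\log_2p
\]
terms. Since $4/7<0.584$, for almost every torus knot $K_{p,q}$ the conjecture holds for all perturbations on at most $p^{1/7}$ strings.
\end{example}

\subsection{Annulus twists}

Let $A$ be a Hopf band. Identify the exterior of the Hopf link $\partial A$ with $T\times I$, and let $m_0,m_1$ be the meridians of its two components. They form a basis of $H_1(T;\Z)$, and we orient them so that $A$ has slope $h=m_1-m_0$. Filling $T_i$ along $m_i+nh$ for $i=0,1$ gives $S^3$ again. The image $K_n$ of a knot $K\subset T\times I$ is the {\em $n$-fold annulus twist} of $K$ along $A$.

\begin{theorem}\label{twist}
Let $K$ be any knot which misses $\partial A$ and meets $A$ transversely in an odd number of points. Then $K_n$ has a Neuwirth surface for all but at most six integers $n$. If one component of $\partial A$ bounds a disk meeting the other component once and meeting $K$ in at most $k\ge1$ points, then the exceptions satisfy $|n|\le18k+1$.
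\end{theorem}

\begin{proof}
The number $[K]\cdot h$ is odd, so $[K]\ne0$ in $H_1(T;\Z_2)$. The surface $F$ of Theorem \ref{relative} is a Neuwirth surface for $K_n$ unless $m_i+nh$ is bad on $T_i$ for some $i$. If $T_i$ has no accidental slope, this happens for at most three $n$ by Theorem \ref{badslopes}(2). If it has an accidental slope $r$, then $r\equiv[K]\pmod2$, so $h\cdot r\ne0$. By Theorem \ref{badslopes}(1) we must have $|m_i\cdot r+n\,h\cdot r|\le1$, which again has at most three solutions.

The disk in the statement gives an annulus of slope $s=m_0$ or $s=m_1$. Write a bad slope $m_i+nh$ as $s+jh$, where $|j-n|\le1$, and apply Theorem \ref{badslopes}(3). Without an accidental slope, $|j|=\Delta(s+jh,s)<18k$. With one, $|j|\le|j\,h\cdot r|\le1+\Delta(s,r)\le18k$.
\end{proof}

\begin{example}
If $K$ is a curve of slope $m_0$ on a level torus, then $K_n$ is a torus knot of type $(|n|,|n+1|)$. It is trivial, and so has no Neuwirth surface, for $n=-2,-1,0,1$. Thus the number six cannot be lowered below four.
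\end{example}

\subsection{Periodic knots}

For a symmetric knot, the equivariant loop theorem takes the place of the distance condition. Regard $S^3$ as the unit sphere in $\mathbb{C}^2$, and let $O_0,O_1$ be the two coordinate circles.

\begin{theorem}\label{periodic}
A knot $K$ satisfies the Neuwirth Conjecture in each of the following cases.
\begin{enumerate}
\item $K$ misses $O_0$, is invariant under a non-trivial finite order rotation about $O_0$, and has even linking number with $O_0$.
\item $K$ misses $O_0\cup O_1$ and is invariant under non-trivial finite order rotations about both $O_0$ and $O_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group generated by the given rotations, and $O$ the union of their axes. We use bars for images in $S^3/\Gamma\cong S^3$. The group acts freely off $O$. Since $K$ is connected, the loop $\overline K$ represents a generator of $\Gamma$. In particular it is homologically non-trivial in the exterior $M$ of $\overline O$.

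In case (1), $\operatorname{lk}(\overline K,\overline O_0)=\operatorname{lk}(K,O_0)$ is even. In case (2), $\operatorname{lk}(K,O_i)$ is a multiple of $\operatorname{lk}(\overline K,\overline O_i)$, so we are reduced to case (1) unless both numbers $\operatorname{lk}(\overline K,\overline O_i)$ are odd. We may therefore assume that the homomorphism $\chi$ sending each meridian of $\overline O$ to $-1$ has $\chi(\overline K)=1$. Theorem \ref{relative} gives a Neuwirth surface $\overline F\subset M$ for $\overline K$ which is characteristic for $\chi$.

Let $F$ be the preimage of $\overline F$. The connected surface $\overline F-\overline K$ contains a parallel copy of $\overline K$, so $F-K$ is connected. Suppose that the closure $X$ of one side of $F$ contains a reducing disk. Note that $\Gamma$ preserves $X$ and acts freely on $F$.

Assume first that there is such a disk missing $K$. Choose $D$ as in Theorem \ref{loop}. If its stabilizer is trivial, then $D$ misses $O$ and projects to a reducing disk for $(\overline F,\overline K)$ in $M$, which is impossible. Otherwise the stabilizer acts freely on $\partial D$, and hence acts on $D$ by rotations about a single point, where $D$ crosses $O$. The image of $D$ is then a disk meeting $\overline O$ once. Its boundary lies in $\overline F-\overline K$ and has $\chi=-1$, contradicting that $\overline F$ is characteristic.

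By Lemma \ref{reducing}, the remaining possibility is that $X$ is a solid torus and $K$ generates $\pi_1(X)$. Let $\Pi$ be the group of all lifts of elements of $\Gamma$ to the universal cover of $X$. The loop $\overline K$ determines an element of $\Pi$ which maps to a generator of $\Gamma$, and whose $|\Gamma|$-th power generates the kernel $\pi_1(X)$. So $\Pi$ is infinite cyclic, generated by $\overline K$. As $\Pi$ is torsion-free, $\Gamma$ acts freely on $X$. Hence $\overline X\subset M$, and $\chi$ is trivial on $\pi_1(\overline X)=\Pi$. But $\chi=-1$ on a loop of $\overline F$ crossing $\overline K$ once. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{limits}
There is no non-trivial $\chi$ on $S^3$, so the construction must begin by drilling out a link. Every knot has a characteristic Neuwirth surface in the exterior of a suitable Hopf link, but so does the trivial knot. Some hypothesis is therefore needed when the link is filled back in. We do not know whether the Hopf link can be chosen, for every non-trivial knot, so that neither meridian is bad. An affirmative answer would prove the Neuwirth Conjecture.
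\end{remark}

\end{document}
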